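# Exact Relic Density Bounds and the Decoupling of Electroweak Symmetry Breaking from Heavy Higgs Portal Dark Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Electroweak symmetry breaking has been reported to change the relic density of multi-TeV Higgs portal Dark Matter at order one, and the change has been quantified in the freeze-out approximation. We remove that approximation. The relic yield obeys two dual variational principles, which give an exact comparison formula and two-sided bounds for any temperature dependence of the mass and cross section. We then derive the thermal history of the two-singlet model in which the large effect was found. The effect comes from switching off the singlet vacuum expectation value at the electroweak transition, which at one loop is possible only if that value is below 128 GeV. We obtain the actual correction in closed form, at leading order in mean-field theory, and bound it using the direct detection cross section. Benchmark deviations of 130% and 61% become at most about 1.1% and 0.2%.

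## 1 Introduction

The Cosmic Microwave Background fixes the abundance of Dark Matter (DM) to one percent [1],

$$\Omega h^2|_{\rm Obs}=0.1200\pm0.0012 . \tag{1}$$

Freeze-out predictions are usually computed with vacuum masses and couplings [2–4]. We call this the *standard* approach. However, a particle of mass $m\gtrsim4$ TeV decouples at $T_f\simeq m/25$, before electroweak symmetry breaking (EWSB) takes place at $T_{\rm EW}\simeq160$ GeV.

Following Refs. [5, 6], Chakraborti, Milagre, Santos and Silva [7] studied the resulting error. They use the unbroken theory above $T_{\rm EW}$ and the vacuum theory below it. We call their "improved" prescription the *two-phase* approach. They obtain a model-independent measure of the error within the freeze-out approximation. In a numerical scan of a model with two singlets, they find deviations of order 100% for $m>10$ TeV. They regard the effect as independent of thermal corrections, which they leave aside.

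Several related effects are known. A dark-sector transition can change the DM mass during or after freeze-out [8–10]. A first-order transition can alter the expansion rate and dilute the relic [11, 12]. The operator product expansion (OPE) shows that thermal corrections to hard rates are controlled by local condensates [13, 14]. It was applied to DM annihilation in Ref. [15], in a model with no dimension-two condensate. Asymptotic solutions of the Boltzmann equation at constant mass were given in Refs. [16, 17].

We go beyond these works in three ways.

1. We give an exact version of the measure of Ref. [7], and rigorous two-sided bounds that need only the standard solution. Both allow large and discontinuous changes.
2. We explain the large deviations of Ref. [7] analytically, and show that they require a thermal history that the model does not have.
3. We compute the correction for the actual history and bound it over the viable part of the scanned region above 10 TeV. The bound does not depend on the temperature at which EWSB occurs.

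The first result is exact for the Boltzmann equation. The other two are leading-order results, under assumptions listed in Section 3.2. Our numbers are evaluations of closed formulas; we perform no scan or numerical integration.

Section 2 contains the model-independent results. Section 3 treats the two-singlet model, Section 4 gives the bounds and benchmarks, and Section 5 concludes. The longer derivations are in the appendices.

## 2 Relic density: standard, two-phase and thermal approaches

### 2.1 Relic density: a variational formula

As a function of temperature, the yield obeys [2]

$$\frac{dY}{dT}=zY^2-p,\qquad Y(T_i)=Y_i>0, \tag{2}$$

where

$$z=\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}\sqrt{g_*}\,\langle\sigma v\rangle,\qquad p=z\overline Y^2,\qquad \overline Y=\frac{45}{4\pi^4}\frac{x^2K_2(x)}{h_{\rm eff}},\qquad x=\frac{m(T)}{T}. \tag{3}$$

Here $g_*$ and $h_{\rm eff}$ are the usual effective numbers of degrees of freedom. The relic density is proportional to the present mass times $Y^\infty\equiv Y(0)$.

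We assume only that $z$ and $p$ are positive, piecewise continuous and integrable on $(0,T_i]$. The inverse yield $W=1/Y$ obeys $W'=pW^2-z$. Hence $Y\le Y_i+\int p$ and $W\le 1/Y_i+\int z$, so the solution stays positive and finite.

The present yield is given exactly by either of two minimization problems:

$$\frac1{Y^\infty}=\min_f\left\{\int_0^{T_i}\left(zf^2+\frac{f'^2}{p}\right)dT+\frac{f(T_i)^2}{Y_i}\right\}, \tag{4}$$

$$Y^\infty=\min_f\left\{\int_0^{T_i}\left(pf^2+\frac{f'^2}{z}\right)dT+Y_i\,f(T_i)^2\right\}. \tag{5}$$

The minima are over absolutely continuous functions with $f(0)=1$.

To prove this, use the equations for $W$ and $Y$ to complete the square:

$$\begin{aligned}
zf^2+\frac{f'^2}{p}+(Wf^2)'&=\frac{(f'+pWf)^2}{p},\\
pf^2+\frac{f'^2}{z}+(Yf^2)'&=\frac{(f'+zYf)^2}{z}.
\end{aligned} \tag{6}$$

Integrating shows that each functional is at least the claimed value. The first square vanishes for

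$$f=u(T)\equiv\exp\left(-\int_0^T\frac{p}{Y}\,dT'\right). \tag{7}$$

Since $(uW)'=-zu$, the second vanishes for $f=Y^\infty u/Y$. This proves Eqs. (4) and (5). The device is classical for Riccati equations [18], but we know of no earlier use for relic abundances.

Every trial function now gives a rigorous bound. Let $A(T)=\int_0^Tz\,dT'$, fix $T_1$, and put $A_1=A(T_1)$. Let $Y_1>0$ be a lower bound on $Y_i$ and on $\overline Y$ over $[T_1,T_i]$. In Eq. (4), take $f=1$ below $T_1$ and $f=e^{-Y_1(A-A_1)}$ above it. In Eq. (5), take $f=\max(0,1-A/A_1)$. Then

$$\frac{Y_1}{1+Y_1A_1}\;\le\;Y^\infty\;\le\;\frac1{A_1}+\int_0^{T_1}p\left(1-\frac A{A_1}\right)^2dT . \tag{8}$$

For a cold $s$-wave relic, $z$ varies slowly and $\overline Y$ is locally proportional to $e^{\kappa T}$, with $\kappa\simeq x/T$. Define $\zeta=z\overline Y/\kappa$, and fix $T_f=m/x_f$ by $\zeta(T_f)=1$. At $T_1=T_f$, Eq. (8) confines $Y^\infty A_1$ between about $1-1/x_f$ and $1+1/(4x_f)$. We recover the familiar estimate with a controlled error,

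$$1/Y^\infty=A(T_f)\left[1+O(1/x_f)\right]. \tag{9}$$

### 2.2 Relic density: the three approaches

The approaches differ in the mass and cross section inserted in Eq. (3).

- (i) The *standard* approach ($S$) uses the vacuum values at all temperatures.
- (ii) The *two-phase* approach ($I$) sets every vacuum expectation value (vev) to zero above $T_{\rm EW}$.
- (iii) The *thermal* approach (th) uses the scalar condensates of the plasma at each temperature.

### 2.3 Comparing approaches

Let $N$ denote any history with the same $T_i$ and present DM mass as $S$. Equations (2) and (7) give

$$\frac{d}{dT}\big[(W_S-W_N)u_Su_N\big]=u_Su_N\big[z_N-z_S-(p_N-p_S)W_SW_N\big].$$

Integrating, we find

$$\delta\Omega\equiv1-\frac{\Omega_S}{\Omega_N}=Y_S^\infty(\alpha-\beta), \tag{10}$$

with

$$\begin{aligned}
\alpha&=\int_0^{T_i}u_Su_N\,\frac{p_N-p_S}{Y_SY_N}\,dT+\big[(W_S-W_N)u_Su_N\big]_{T_i},\\
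\beta&=\int_0^{T_i}u_Su_N\,(z_N-z_S)\,dT .
\end{aligned} \tag{11}$$

This is the exact counterpart of Eqs. (21)–(23) of Ref. [7]. It contains no freeze-out instant and no matching constant.

One can also avoid solving for $Y_N$. Define

$$\mathcal E_\pm=Y_S^\infty\left\{\int_0^{T_i}u_S^2\left[z_S\Big(\frac{z_N}{z_S}\Big)^{\pm1}+\frac{p_S}{Y_S^2}\Big(\frac{p_S}{p_N}\Big)^{\pm1}\right]dT+\left[\frac{u_S^2}{Y_S}\Big(\frac{Y_S}{Y_N}\Big)^{\pm1}\right]_{T_i}\right\}. \tag{12}$$

Inserting the two standard minimizers into Eqs. (4) and (5) for history $N$ gives

$$\boxed{\;\frac1{\mathcal E_-}\;\le\;\frac{\Omega_S}{\Omega_N}\;\le\;\mathcal E_+\;} \tag{13}$$

Setting $N=S$ shows that the positive weights in Eq. (12) sum to one. The bounds are therefore the harmonic and arithmetic means of the same ratios, as in the Wiener bounds for composite conductors [19]. They coincide to first order, so they fix the linear response and enclose the nonlinear remainder.

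For a cold $s$-wave relic the weights are simple. With constant $z$ and $\kappa$, Eq. (2) is solved by $Y=\overline YK_1(\zeta)/K_0(\zeta)$, with $u=\zeta K_1(\zeta)$. The annihilation weight $Y^\infty zu^2$ equals $1/T_f$ below $T_f$ and falls to zero over a range $T_f/x_f$. The production weight is concentrated at $T_f$, with total

$$\frac{Y^\infty z}{\kappa}\int_0^\infty\zeta K_0^2(\zeta)\,d\zeta\simeq\frac1{2x_f}.$$

The boundary weight is suppressed by $e^{-2\zeta(T_i)}$. Using $\delta\ln\overline Y\simeq-\delta m/T$, we obtain, at leading order in $1/x_f$,

$$\delta\Omega\simeq-\frac1{T_f}\int_0^{T_f}\delta\ln\langle\sigma v\rangle\,dT-\frac{\delta m(T_f)}{m}. \tag{14}$$

## 3 A case study

### 3.1 Model definition

The model of Ref. [7] adds two real singlets to the Standard Model (SM): a light field $\phi$ and the DM field $\chi$. We abbreviate $a=\lambda_{H\chi}$, $b=\lambda_{\phi\chi}$ and $c=\lambda_{H\phi}$. The potential is

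$$\begin{aligned}
V={}&\mu_H^2H^\dagger H+\lambda_H(H^\dagger H)^2+\frac{\mu_\phi^2}{2}\phi^2+\frac{\lambda_\phi}{4!}\phi^4+\frac c2H^\dagger H\phi^2\\
&+\frac12\left(\mu_\chi^2+aH^\dagger H+\frac b2\phi^2\right)\chi^2+\frac{\lambda_\chi}{4!}\chi^4 .
\end{aligned} \tag{15}$$

We keep its parameters fixed, whereas Ref. [7] reverses the signs of $\mu_H^2$ and $\mu_\phi^2$ at $T_{\rm EW}$.

The vevs are $v=246$ GeV and $v_\phi$. The light scalars have masses $m_1=125$ GeV and $m_2>m_1$, and mixing angle $\theta$. Writing $s_\theta=\sin\theta$ and $c_\theta=\cos\theta$, their mass matrix has entries

$$\begin{aligned}
M^2_{hh}&=2\lambda_Hv^2=m_1^2c_\theta^2+m_2^2s_\theta^2,\\
M^2_{\phi\phi}&=\lambda_\phi v_\phi^2/3=m_1^2s_\theta^2+m_2^2c_\theta^2,\\
M^2_{h\phi}&=c\,v\,v_\phi=s_\theta c_\theta(m_1^2-m_2^2).
\end{aligned} \tag{16}$$

From $\det M^2>0$ and $|M^2_{h\phi}|\le|\tan\theta|\,M^2_{\phi\phi}$ we get

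$$\frac{6c^2}{\lambda_\phi}<4\lambda_H,\qquad \frac{6|c|}{\lambda_\phi}\le\frac{2|v_\phi\tan\theta|}{v}. \tag{17}$$

The DM mass is $m^2=\mu_\chi^2+av^2/2+bv_\phi^2/2$. Two combinations will recur:

$$\xi=\frac{bv_\phi^2}{2m^2},\qquad \lambda_{\rm eff}=a-\frac{3bc}{\lambda_\phi}. \tag{18}$$

The first is the fraction of $m^2$ supplied by the singlet vev. The second is the portal coupling left after integrating out the singlet. Direct detection measures it: for $|s_\theta|\le0.3$, Appendix C gives

$$|\lambda_{\rm eff}|\le3.6\,\frac{m}{10\ {\rm TeV}}\left(\frac{\sigma_{\rm SI}}{10^{-45}\,{\rm cm}^2}\right)^{1/2}, \tag{19}$$

where $\sigma_{\rm SI}$ is the spin-independent DM–nucleon cross section.

### 3.2 Dark sector evolution

Let $h(T)$ and $w(T)$ be the Higgs and singlet backgrounds. The thermal approach rests on four assumptions.

- (A1) The light fields are in equilibrium, and $|h(T)|\le v$. Nothing else is assumed about $h(T)$.
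- (A2) The singlet sits at a minimum of its one-loop thermal potential.
- (A3) Annihilation is treated at Born level in the mean field of the plasma, as specified in Section 3.3.
- (A4) The expansion history and entropy are those of the standard approach.

Reference [7] also uses Born rates and (A4), and its Higgs history obeys (A1).

Define the changes of the two gauge-invariant condensates, and a scale $F$, by

$$X=\langle H^\dagger H\rangle_T-\frac{v^2}2,\qquad P=\langle\phi^2\rangle_T-v_\phi^2,\qquad F(T)=\max\left(\frac{v^2}2,\frac{T^2}6\right), \tag{20}$$

with vacuum fluctuations subtracted. Appendix A shows that

$$|X|\le F,\qquad P=-\vartheta\,\frac{6c}{\lambda_\phi}X+R,\qquad |R|\le\frac{T^2}{6}. \tag{21}$$

Here $0\le\vartheta\le1$, with $\vartheta=1$ whenever $w\ne0$. The DM mass shift $\delta m^2=aX+bP/2$ is therefore

$$\delta m^2=\lambda_\vartheta X+\frac b2R,\qquad \lambda_\vartheta=(1-\vartheta)a+\vartheta\lambda_{\rm eff}. \tag{22}$$

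The large quantity $bv_\phi^2/2$ does not appear. While the singlet has a vev, EWSB shifts the DM mass through exactly the coupling that direct detection measures.

Appendix A also shows that $w(T)=0$ requires

$$v_\phi^2\le\frac{T^2}4+\frac{2|v_\phi\tan\theta|}{v}\,F(T). \tag{23}$$

At $T=160$ GeV, with $|s_\theta|\le0.3$, this gives

$$|v_\phi|\le128\ {\rm GeV},\qquad |\xi|\lesssim10^{-3}\left(\frac{10\ {\rm TeV}}{m}\right)^2\quad\text{for }|b|\le4\pi .$$

The model can follow the two-phase history only in this small region.

### 3.3 Annihilation across the transition

Consider any set of light real scalars $\varphi_i$, including the Goldstone modes, coupled to DM through $\frac12m^2(\varphi)\chi^2$. Put $g_i=\partial_im^2$ and $\Lambda_{ij}=\partial_i\partial_jm^2$. For heavy DM, the threshold cross section is (Appendix B)

$$\sigma v=\frac{\Sigma}{64\pi m^2},\qquad \Sigma={\rm Tr}\left(\Lambda-\frac{gg^T}{m^2}\right)^2. \tag{24}$$

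The $WW$ and $ZZ$ channels of the broken phase are the Goldstone entries of this trace [20]. Scalar mixing is a change of basis. The change in the list of channels across EWSB therefore has no effect at leading power. In our model,

$$\Sigma=4a^2+B^2,\qquad B\equiv b(1-2\xi). \tag{25}$$

EWSB first enters through power corrections. The only gauge-invariant dimension-two operator built from $H$ is $H^\dagger H$. Its OPE coefficient is independent of the state [13–15], so we compute it at zero temperature and replace $h^2$ by $2\langle H^\dagger H\rangle_T$.

The mean-field approximation in (A3) makes the analogous replacement $w^2\to\langle\phi^2\rangle_T$. For $\xi\ll1$ this is again the OPE. For $\xi\sim1$ it omits the emission and absorption of thermal singlets through the $\phi\chi\chi$ vertex. Those terms are of order $\xi bT^2/m^2$, like the $R$ term below, and do not involve $X$.

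To first order, Appendix B gives

$$\delta\ln\sigma v=\frac{C_XX+C_RR}{m^2}, \tag{26}$$

with

$$\begin{aligned}
C_X={}&-\lambda_\vartheta\left[1+\frac{2B(b+B)}{\Sigma}\right]+\frac1\Sigma\bigg\{4abB+a^2\left(8\xi b-4a+\frac\gamma2\right)\\
&+cB\left(a-\frac{1+3\vartheta}{2}B\right)-\vartheta\,\frac{6c^2}{\lambda_\phi}\,a(2b-a)\bigg\},
\end{aligned} \tag{27}$$

$$C_R=-\frac b2+\frac1\Sigma\left\{-bB(b+B)+ac(2b-a)+\frac{\lambda_\phi}4B^2\right\}. \tag{28}$$

Here $\gamma=12\lambda_H+\gamma_0$ and $\gamma_0=(12m_t^2-12m_W^2-6m_Z^2)/v^2\simeq3.8$. For the one-singlet portal, $b=c=0$, these reduce to $C_X=-2a+\gamma/8$ and $C_R=0$.

## 4 Results and observations

### 4.1 A bound over the parameter space

Equations (14), (22) and (26) give the correction in closed form:

$$\boxed{\;\delta\Omega_{\rm th}\simeq-\frac1{m^2T_f}\int_0^{T_f}(C_XX+C_RR)\,dT-\left.\frac{2\lambda_\vartheta X+bR}{4m^2}\right|_{T_f}\;} \tag{29}$$

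This holds to first order in the condensates, and to leading order in $1/x_f$ and in the ratios of light scales to $m$. The sign $\lesssim$ below denotes an inequality at that order. By Eq. (21),

$$|\delta\Omega_{\rm th}|\lesssim\left(|C_X|+\frac{|\lambda_\vartheta|}2\right)\frac{F(T_f)}{m^2}+\left(\frac{|C_R|}3+\frac{|b|}4\right)\frac1{6x_f^2}, \tag{30}$$

where $|C_X|$ and $|\lambda_\vartheta|$ are maximized over the values of $\vartheta$ that occur.

We now bound the coefficients. As in Ref. [7] we take $\mu_\chi^2>0$, so $0\le\xi\le1$ at this order if $b\ge0$. If $b<0$, boundedness from below requires $9b^2<\lambda_\phi\lambda_\chi$, so $|b\xi|<\lambda_\chi m_2^2/(6m^2)$. Since $\xi$ enters only through $b\xi$, it can then be set to zero.

Let $q=|b|/\sqrt\Sigma$. We use Eq. (17) and the fact that $4a^2$, $B^2$ and $4|aB|$ are each at most $\Sigma$. The coefficient $C_X$ is affine in $\vartheta$, so it suffices to check the endpoints. At $\vartheta=1$ we bound Eq. (27) term by term. At $\vartheta=0$ we first combine $4abB-2aB(b+B)=4\xi abB$. In both cases,

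$$\begin{aligned}
|C_X|&\le(3+2q)|\lambda_{\rm eff}|+2|a|+3|b|+\frac\gamma8+\frac94|c|+(4q+1)\lambda_H,\\
|C_R|&\le\left(q+\frac32\right)|b|+\left(q+\frac14\right)|c|+\frac{\lambda_\phi}4 .
\end{aligned} \tag{31}$$

Reference [7] reports order-one effects in the region

$$m\ge10\ {\rm TeV},\qquad m_2\le1\ {\rm TeV},\qquad |s_\theta|\le0.3,\qquad |a|,|b|,\lambda_\phi,\lambda_\chi\le4\pi . \tag{32}$$

We also require $\sigma v\ge1.8\times10^{-26}\,{\rm cm^3/s}$. This keeps the points that do not overproduce DM, since Eq. (1) needs about $2.2\times10^{-26}\,{\rm cm^3/s}$ [3].

These conditions give $q\le2.3$, $\lambda_H\le0.87$, $|c|\le2.7$ and $x_f\ge25$. Hence

$$|C_X|\le80+7.6|\lambda_{\rm eff}|,\qquad |C_R|\le58,\qquad F(T_f)/m^2\le3.03\times10^{-4}.$$

Equation (30) then yields $|\delta\Omega_{\rm th}|\lesssim3.3\%+0.25\%\,|\lambda_{\rm eff}|$. With Eq. (19),

$$\boxed{\;|\delta\Omega_{\rm th}|\lesssim3.3\%+0.9\%\;\frac{m}{10\ {\rm TeV}}\left(\frac{\sigma_{\rm SI}}{10^{-45}\,{\rm cm}^2}\right)^{1/2}\;} \tag{33}$$

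This bound gives every coupling its largest value and every term the same sign. Individual points lie well below it.

### 4.2 Benchmark points

We first recover the results of Ref. [7]. Above $T_{\rm EW}$, the two-phase approach has DM mass $\widetilde m\simeq m\sqrt{1-\xi}$. By Eq. (25), it multiplies the cross section by

$$k\simeq\frac1{1-\xi}\;\frac{4a^2+b^2}{4a^2+b^2(1-2\xi)^2}.$$

If freeze-out precedes the transition, Eq. (9) gives

$$\frac{\Omega_S}{\Omega_I}\simeq\frac{T_{\rm EW}+k\,(T_f^I-T_{\rm EW})}{T_f},\qquad T_f^I=\frac{\widetilde m}{x_f+\ln(k\widetilde m/m)}. \tag{34}$$

A large deviation thus requires a large $\xi$. By Eq. (23), a large $\xi$ prevents the singlet vev from vanishing at $T_{\rm EW}$.

Table 1 considers three points of Ref. [7]. BP1 is the second row of its Table 1, and BP2 and BP3 are the two rows of its Table 2. The remaining point is quoted with too few digits to determine $v_\phi$. We take $x_f=25$. In $k$ we include the light-mass terms of Eq. (B3), using the unbroken-phase masses of Ref. [7].

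To estimate the electroweak part of Eq. (29), meaning the terms in $X$, we use the leading high-temperature profile

$$X(T)\simeq\frac{T^2}6-\frac{v^2}2\min\left(1,\frac{T^2}{T_{\rm EW}^2}\right). \tag{35}$$

The bounds in the last row do not use this profile.

| | BP1 | BP2 | BP3 |
|---|---|---|---|
| $m$ (TeV) | 8.281 | 11.146 | 11.175 |
| $m_2$ (GeV) | 467 | 785 | 356 |
| $s_\theta$ | 0.036 | −0.055 | 0.207 |
| $a$ | −0.248 | 0.761 | 6.608 |
| $b$ | 5.103 | 7.714 | 0.291 |
| $c$ | −0.095 | 0.048 | 0.003 |
| $\lvert v_\phi\rvert$ (TeV) | 0.312 | 2.79 | 26 to 29 |
| $\xi$ | 0.0036 | 0.242 | 0.8 to 1 |
| $\Omega_S/\Omega_I$, Ref. [7] | 1.0049 | 2.30 | 0.39 |
| $k$ | 1.014 | 4.46 | undetermined |
| $\Omega_S/\Omega_I$, Eq. (34) | 1.0050 | 2.44 | undetermined |
| $\lambda_{\rm eff}$ | −0.03 | −3.9 | 0.2 to 0.9 |
| $C_X$ | −0.63 | 29.7 | −5.5 to −6.3 |
| $C_R$ | −11.0 | −23.6 | −0.15 |
| $\delta\Omega$, Ref. [7] | −0.49% | −130% | +61% |
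| Electroweak part of $\delta\Omega_{\rm th}$ | −0.01% | +0.3% | −0.06% |
| Bound (30) on $\lvert\delta\Omega_{\rm th}\rvert$ | 0.16% | 1.1% | 0.2% |

*Table 1: Benchmarks in the two-phase and thermal approaches. For BP2, Ref. [7] lists $\Omega h^2|_I=0.122207$, $\Omega h^2|_S=0.128158$ and a deviation of 130.07%. That percentage corresponds to $\Omega h^2|_S=0.281158$, so we assume transposed digits. For BP3, the rounding of $c$ and the condition $\mu_\chi^2>0$ allow $0.0031\lesssim c\le0.0035$, which gives the ranges shown.*

Equation (34) reproduces the published ratios for BP1 and BP2 within its expected accuracy. This supports our identification of $\xi$ as the source of the effect.

All three points violate Eq. (23) for every $T\le T_f$, so the singlet keeps its vev and $\vartheta=1$. For BP2, Eq. (21) limits the change in $\langle\phi^2\rangle$ to 1%, whereas the two-phase approach removes it entirely. For BP2 and BP3, the standard approach is closer to the thermal result than the two-phase approach is, by at least two orders of magnitude.

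### 4.3 Models with more singlets

Reference [7] suggests adding singlets to separate the relic density from direct detection. Consider any number of singlets $s$, with an arbitrary renormalizable potential. Suppose that the 125 GeV state is the lightest scalar, and let $c_\theta$ be its doublet component. Appendix C shows that, in linear response to $X$,

$$|\delta s|\le|\tan\theta|\,\frac{|X|}{v},\qquad \delta m^2=\lambda_{\rm eff}X, \tag{36}$$

where the generalized $\lambda_{\rm eff}$ still obeys Eq. (19).

For $|s_\theta|\le0.3$, removing the whole Higgs vev therefore moves the singlets by at most 39 GeV, however large their vevs are. The matrix in Eq. (24) changes only through $\delta g=\Lambda\,\delta\varphi$ and $\delta m^2$, so its change remains power suppressed. Extra singlets also cannot separate the mass shift from direct detection. This linear argument does not cover a singlet that undergoes its own transition near or after freeze-out [8–10].

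## 5 Conclusions

The relic yield is the solution of two dual minimization problems. They give an exact comparison between any two thermal histories, Eq. (10), and two-sided bounds computable from the standard solution, Eq. (13).

For heavy Higgs portal DM, the change of annihilation channels at EWSB drops out of the inclusive rate at leading power. What remains is controlled by $\langle H^\dagger H\rangle/m^2$. In the two-singlet model, the order-one deviations of Ref. [7] arise from removing a singlet vev that survives the transition. The correction for the actual history is Eq. (29), and it is bounded by Eq. (33). A DM mass above 4 TeV is therefore not by itself a reason to abandon the standard calculation.

Our model-specific bounds are leading-order, mean-field statements. Like Ref. [7], we omit vacuum loops and Sommerfeld enhancement, which can matter for the absolute relic density at large couplings. We also do not cover $s$-channel resonances or entropy release. Improved annihilation rates can be inserted directly into Eqs. (10)–(13).

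## Appendix A: The singlet at finite temperature

A real scalar of squared mass $M^2\ge0$ has thermal variance

$$I(M^2)=\int\frac{d^3k}{(2\pi)^3}\frac{1}{\omega\,(e^{\omega/T}-1)},\qquad \omega^2=k^2+M^2 .$$

The integrand is a sum of terms $e^{-n\omega/T}/\omega$, each decreasing and convex in $M^2$. So $I$ is decreasing and convex, with $0\le I\le T^2/12$. The four components of $H$ then give

$$0\le\langle H^\dagger H\rangle_T\le\frac{h^2}2+\frac{T^2}6 .$$

With (A1), this implies $-v^2/2\le X\le T^2/6$. Likewise $D\equiv\langle\delta\phi^2\rangle$ lies in $[0,T^2/12]$. The $\chi$ contribution is Boltzmann suppressed and is dropped.

Let $m_+^2\ge m_-^2\ge0$ be the eigenvalues of the resummed $(h,\phi)$ mass matrix. Its off-diagonal entry is $chw$, so

$$\langle\delta h\,\delta\phi\rangle=-chwJ,\qquad J=\frac{I(m_-^2)-I(m_+^2)}{m_+^2-m_-^2}.$$

Convexity gives $0\le m_+^2J\le I(0)-I(m_+^2)\le T^2/12$. The $hh$ entry exceeds the non-negative Goldstone squared mass by $2\lambda_Hh^2$, so $m_+^2\ge2\lambda_Hh^2$. Using Eq. (17),

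$$0\le G\equiv\frac{6c^2}{\lambda_\phi}h^2J\le2m_+^2J\le\frac{T^2}6. \tag{A1}$$

The one-loop field equation is $\langle\partial V/\partial\phi\rangle=wE=0$, where

$$E=\mu_\phi^2+\frac{\lambda_\phi}6(w^2+3D)+c\langle H^\dagger H\rangle_T-c^2h^2J .$$

Subtract the vacuum condition $\mu_\phi^2+\lambda_\phi v_\phi^2/6+cv^2/2=0$ and use $P=w^2+D-v_\phi^2$. This gives

$$\frac{6E}{\lambda_\phi}=P+\frac{6c}{\lambda_\phi}X+2D-G. \tag{A2}$$

If $w\ne0$, then $E=0$. Equation (21) holds with $\vartheta=1$ and $R=G-2D$.

If $w=0$, then $E$ is the curvature of the potential, so $E\ge0$. Hence

$$-\frac{6c}{\lambda_\phi}X-2D\;\le\;P=D-v_\phi^2\;\le\;D. \tag{A3}$$

Writing $P$ as a convex combination of the two ends gives Eq. (21), with $R=(1-3\vartheta)D$. The left inequality also gives $v_\phi^2\le3D+6cX/\lambda_\phi$. Together with Eq. (17), this is Eq. (23).

## Appendix B: The annihilation cross section

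Work in the mass basis of the light scalars, with cubic couplings $V_{ijl}$. At threshold $s=4m^2$, and the contact, $t$-, $u$- and $s$-channel diagrams sum to

$$\mathcal M_{ij}=\Lambda_{ij}-\frac{g_ig_j}{m^2-(m_i^2+m_j^2)/4}+\sum_l\frac{g_lV_{ijl}}{4m^2-m_l^2}. \tag{B1}$$

The cross section is

$$\sigma v=\frac1{64\pi m^2}\sum_{ij}\mathcal M_{ij}^2\left[1-\frac{m_i^2+m_j^2}{4m^2}+\dots\right]. \tag{B2}$$

Dropping the light masses and $V_{ijl}$ gives Eq. (24).

For the next order, let $\ell$ denote the light scales $v$, $m_2$ and $T$. Equation (16) gives $cv_\phi=O(\ell)$ and $\lambda_\phi v_\phi^2=O(\ell^2)$. Thus $c\xi=O(\ell/m)$ and $\lambda_\phi\xi=O(\ell^2/m^2)$, even when $\xi\sim1$.

In a background $(h,w)$, with $m$ and $\xi$ evaluated there, we have $g_h=ah$ and $g_\phi=bw$. Label the three Goldstone modes by $\pi$. Before the light masses are inserted, the amplitudes in the field basis are

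$$\begin{aligned}
\mathcal M_{\pi\pi}&=a+\frac{c\xi}2+\frac{a\lambda_Hh^2}{2m^2},&
\mathcal M_{hh}&=a+\frac{c\xi}2+\frac{(3\lambda_H-2a)ah^2}{2m^2},\\
\mathcal M_{\phi\phi}&=B+\frac{b\lambda_\phi w^2+ach^2}{4m^2},&
\mathcal M_{h\phi}&=\frac{hw}{m^2}\left[\frac{c(a+b)}4-ab\right].
\end{aligned}$$

The light masses in Eqs. (B1) and (B2) add

$$-\frac{{\rm Tr}(M^2\mathcal M^2)}{2m^2}-\frac{g^TM^2\mathcal Mg}{m^4}$$

to ${\rm Tr}\,\mathcal M^2$. The diagonal masses are

$$M_\pi^2=\mu_H^2+\lambda_Hh^2+\frac c2w^2,\qquad M_h^2=M_\pi^2+2\lambda_Hh^2,\qquad M_\phi^2=\mu_\phi^2+\frac{\lambda_\phi}2w^2+\frac c2h^2 .$$

The off-diagonal mass contributes only at order $c\xi h^2/m^2=O(\ell^3/m^3)$.

Gauge and Yukawa effects follow from the tree-level widths of a virtual Higgs boson [4]. Each of the three Goldstone channels is multiplied by

$$\sqrt{1-4r}\,(1-4r+12r^2)=1-6r+\dots,\qquad r=m_{W,Z}^2/s .$$

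The top channel adds $12m_t^2/s$ in the same units. Together these contribute $a^2\gamma_0h^2/(4m^2)$. Collecting all terms,

$$\begin{aligned}
64\pi m^2\sigma v={}&4\left(a+\frac{c\xi}2\right)^2+B^2+\frac{h^2}{m^2}\left[a^2\left(5\lambda_H+\frac{\gamma_0}4-2a+4\xi b\right)+\frac{acB}2\right]\\
&-\frac{2a^2M_\pi^2}{m^2}+\frac{bB}{2m^2}\left[\lambda_\phi w^2-(1+2\xi)M_\phi^2\right]+O(\ell^3/m^3).
\end{aligned} \tag{B3}$$

No off-shell gauge amplitude is needed here. A symmetric vacuum ($h=0$) fixes the coefficient of $M_\pi^2$, and a broken vacuum ($M_\pi^2=0$) fixes that of $h^2$.

Now vary Eq. (B3) with $\delta h^2=2X$ and $\delta w^2=P$, so that

$$\delta M_\pi^2=2\lambda_HX+\frac c2P,\qquad \delta M_\phi^2=cX+\frac{\lambda_\phi}2P,\qquad m^2\delta\xi=(1-\xi)\,\delta m^2-aX .$$

By Eqs. (17) and (21), both $cP$ and $\lambda_\phi P$ are $O(\ell^2)$. Dropping terms with an extra factor $c\xi$, the change $\delta\Sigma$ in the right-hand side of Eq. (B3) is given by

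$$\begin{aligned}
m^2\delta\Sigma={}&-4bB\,m^2\delta\xi+a^2\left(8\xi b-4a+\frac\gamma2\right)X+B\left(a-\frac B2\right)cX\\
&+a(2b-a)\,cP+\frac{B^2}4\lambda_\phi P .
\end{aligned} \tag{B4}$$

Insert Eqs. (21) and (22) into $\delta\ln\sigma v=\delta\Sigma/\Sigma-\delta m^2/m^2$, and use $2b(1-\xi)=b+B$. This gives Eqs. (26)–(28).

As a check, in terms of the top Yukawa and electroweak gauge couplings,

$$\gamma=12\lambda_H+6y_t^2-\frac92g_2^2-\frac32g_Y^2 .$$

This equals the one-loop SM value of $16\pi^2\,d\ln\mu_H^2/d\ln Q$. The agreement is expected, because power corrections to spectral functions are fixed by anomalous dimensions [13].

## Appendix C: Direct detection

Allow any number of singlets, and split the vacuum mass matrix into blocks $M^2_{hh}$, $M^2_{sh}$ and $M^2_{ss}$. The singlets couple to the SM only through $H^\dagger H$. Linearizing their field equations gives

$$\delta s=-(M_{ss}^2)^{-1}M_{sh}^2\,\frac Xv,\qquad \delta m^2=\lambda_{\rm eff}X,\qquad \lambda_{\rm eff}=\frac{g_h-g_s^T(M^2_{ss})^{-1}M^2_{sh}}{v}. \tag{C1}$$

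For one light singlet, this $\lambda_{\rm eff}$ is that of Eq. (18).

The lightest eigenvector is proportional to $\big(1,\,-(M_{ss}^2-m_1^2)^{-1}M_{sh}^2\big)$, and $M^2_{ss}-m_1^2$ is positive definite. Hence

$$\big|(M_{ss}^2)^{-1}M^2_{sh}\big|\le\big|(M_{ss}^2-m_1^2)^{-1}M^2_{sh}\big|=|\tan\theta|,$$

which proves Eq. (36).

Scalar exchange at zero momentum transfer gives, for $m\gg m_N$ and in the normalization of Ref. [4],

$$\sigma_{\rm SI}=\frac{f_N^2m_N^4}{4\pi m^2v^2}\Big(\big[(M^2)^{-1}g\big]_h\Big)^2 .$$

Block inversion gives $[(M^2)^{-1}g]_h=v\lambda_{\rm eff}\,[(M^2)^{-1}]_{hh}$. The spectral decomposition gives $[(M^2)^{-1}]_{hh}\ge c_\theta^2/m_1^2$. With $f_N=0.308$ and $m_N=0.938$ GeV,

$$\sigma_{\rm SI}\ge\frac{f_N^2m_N^4c_\theta^4\lambda_{\rm eff}^2}{4\pi m_1^4m^2}=9.3\times10^{-47}\,{\rm cm}^2\;c_\theta^4\,\lambda_{\rm eff}^2\left(\frac{10\ {\rm TeV}}m\right)^2. \tag{C2}$$

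This implies Eq. (19). The expression for $\sigma_{\rm SI}$ in Ref. [7] is four times larger, so Eq. (19) also holds with that normalization.
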